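\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newproof{pf}{Proof}

\begin{document}

\title{A greedy proof of the asymptotic Faudree--Lehel bound for all but extreme degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irregularity strength $s(G)$ of a graph $G$ is the least $s$ such that some weighting of its edges with $1,2,\ldots,s$ gives all vertices different weighted degrees. Przyby{\l}o proved that for fixed $b,\varepsilon>0$, every $d$-regular graph of large order $n$ with $\ln^{1+6b+12\varepsilon}n\leq d\leq n/\ln^{2b+5\varepsilon}n$ satisfies $s(G)\leq\frac{n}{d}(1+8/\ln^b n)$. We give a short and elementary proof of this theorem, in a slightly stronger form. It consists of one random ordering of the vertices and one greedy pass through a small vertex set. The only outside result it uses is Hoeffding's inequality.
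\end{abstract}

\maketitle

\section{Introduction}

A simple graph on at least two vertices always has two vertices of equal degree, but such coincidences can usually be removed once the edges carry weights. For a graph $G=(V,E)$ and $\omega:E\to\mathbb{Z}$, the \emph{weighted degree} of $v\in V$ is
$$\sigma_\omega(v):=\sum_{e\ni v}\omega(e).$$
The \emph{irregularity strength} $s(G)$, introduced by Chartrand et al.~\cite{Chartrand}, is the least $s$ for which some $\omega:E\to\{1,2,\ldots,s\}$ makes all weighted degrees distinct.

If $G$ is $d$-regular of order $n$, these $n$ numbers lie between $d$ and $sd$, so $s(G)\geq\frac{n+d-1}{d}$. Much of the work on the parameter has been driven by the belief that this count is nearly exact.

\begin{conjecture}[Faudree and Lehel~\cite{Faudree}]\label{FL}
For some absolute constant $C$, all $d$-regular graphs $G$ of order $n$ with $d\geq2$ satisfy $s(G)\leq\frac nd+C$.
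\end{conjecture}

Bounds of order $n/d$ were obtained for small $d$ by Frieze, Gould, Karo\'nski and Pfender~\cite{Frieze}, for large $d$ by Cuckler and Lazebnik~\cite{Lazebnik}, and for all $d$ by Przyby{\l}o~\cite{PrzLinear}. Kalkowski, Karo\'nski and Pfender~\cite{KKP} then reached $6\lceil n/d\rceil$ with a deterministic algorithm. The correct leading constant was first established, for a wide range of degrees, in the following theorem.

\begin{theorem}[Przyby{\l}o~\cite{Prz}]\label{Main}
Let $b,\varepsilon>0$. There is $N$ such that if $G$ is a $d$-regular graph of order $n\geq N$ and $\ln^{1+6b+12\varepsilon}n\leq d\leq\frac{n}{\ln^{2b+5\varepsilon}n}$, then
$$s(G)\leq\frac nd\left(1+\frac{8}{\ln^b n}\right).$$
\end{theorem}

Stronger results have followed. Przyby{\l}o and Wei treated general graphs in~\cite{PWGeneral}. In~\cite{PWShort} they gave a shorter argument for regular graphs, which yields $s(G)<\frac nd(1+14d^{-\beta})+28$ for fixed $\beta\in(0,1/4)$ and large $d$. A recent preprint of Deng~\cite{Deng} proves Conjecture~\ref{FL} itself. Its Lemma~5, which gives $s(G)\leq\frac nd+O(1+n/d^2)$, already implies Theorem~\ref{Main}.

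The proofs in~\cite{Prz}, \cite{PWShort} and~\cite[Lemma~5]{Deng} prescribe the weighted degrees of most vertices and let a small set absorb the errors. One must then distinguish the vertices of that set. In~\cite{Prz,PWShort} it is split into $7$ or $13$ classes with separated weighted degrees, and the algorithm of~\cite{KKP} is run inside it, with a special treatment of the last two vertices of each component. Deng instead optimizes a quadratic function in the manner of Bang's lemma and rounds the resulting real weights. His argument also uses a fourth moment estimate, Hall's theorem and the Cauchy--Davenport theorem.

We show that for Theorem~\ref{Main} a greedy choice is enough: the vertices of the small set can be handled one by one, in any order, without affecting each other. This gives the following explicit statement, which contains Theorem~\ref{Main}.

\begin{theorem}\label{Explicit}
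Let $t\geq6$ be an integer. If $G$ is a $d$-regular graph of order $n\geq2$ and $2t^6\ln n\leq d\leq\frac{n}{t^2}$, then
$$s(G)\leq\frac nd\left(1+\frac{36}{t}\right).$$
\end{theorem}

\section{Idea of Proof}

We order the vertices at random, let $U$ be a short final segment, and put $V_0:=V\setminus U$. An edge receives a weight $K$, slightly larger than $n/d$, if the positions of its ends have a large sum, and weight $0$ otherwise. The weighted degrees in $V_0$ then grow roughly linearly along the ordering. Small additions on the edges between $V_0$ and $U$ bring them to distinct prescribed values, and also lift the weighted degrees in $U$ above all of these. The threshold weighting goes back to~\cite{Frieze}, and this use of $U$ is taken from~\cite{Prz}.

The new step is the last one. We cut $\mathbb{Z}$ into short blocks, and our prescribed values leave at least $q$ vacancies in each block. By changing only its own edges, a vertex $u\in U$ can move each of its neighbours in $V_0$ through $q$ vacancies. Every move changes the weighted degree of $u$ and of no other vertex of $U$. So $u$ has about $qd$ weighted degrees to choose from, and only $|U|-1$ to avoid.

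Keeping spare values for vertices already dealt with is a known idea. In~\cite{KKP} each vertex has a pair of admissible values. Blocks with a shared spare value appear in the proof of~\cite[Lemma~5]{Deng}, where they serve to satisfy a congruence before the small set is separated. Here the vacancies themselves do the separating.

Our only tool is the following bound for sampling without replacement, see~\cite[Theorem~1 and Section~6]{Hoeffding}.

\begin{theorem}[\textbf{Hoeffding's Inequality}]
Let $J$ be a fixed $j$-element subset of an $n$-element set, and let $D$ be a uniformly random $d$-element subset of the same set. Then for every $a>0$,
$$\mathbf{Pr}\left(\left||D\cap J|-\frac{dj}{n}\right|\geq a\right)\leq2e^{-2a^2/d}.$$
\end{theorem}

\section{Proof of Theorems~\ref{Main} and~\ref{Explicit}}

To deduce Theorem~\ref{Main} from Theorem~\ref{Explicit}, take $n$ so large that $\ln^\varepsilon n\geq3$, and put $t:=\lceil5\ln^bn\rceil$. Then $6\leq t\leq6\ln^bn$, and
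$$2t^6\ln n\leq\ln^{1+6b+12\varepsilon}n,\qquad t^2\leq\ln^{2b+5\varepsilon}n,\qquad\frac{36}{t}\leq\frac{8}{\ln^bn},$$
as required.

From now on let $G=(V,E)$ and $t$ be as in Theorem~\ref{Explicit}. We write $d_S(v)$ for the number of neighbours of $v$ in a set $S$, and we set
$$k:=\frac nd,\qquad K:=\left\lceil\frac{t+1}{t}\,k\right\rceil,\qquad q:=\left\lceil\frac{2k}{t^2}\right\rceil,\qquad L:=(t+1)q.$$
The assumptions give $n>d>t^6$ and $k\geq t^2$. Hence $q\leq3k/t^2$, and
\begin{equation}\label{Parameters}
K\leq2k,\qquad L\leq\frac{4k}{t}\leq\frac{n}{t^3}.
\end{equation}
A \emph{block} is a set $\{aL,aL+1,\ldots,aL+L-1\}$ with $a\in\mathbb{Z}$.

\subsection{Random Vertex Ordering}

\begin{observation}\label{Ordering}
There is an ordering $v_1,v_2,\ldots,v_n$ of $V$ such that, with $S_j$ denoting the set of its last $j$ vertices,
$$\left|d_{S_j}(v)-\frac jk\right|\leq\frac{d}{t^3}\qquad\text{for all }v\in V\text{ and }1\leq j\leq n.$$
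\end{observation}

\begin{pf}
In a uniformly random ordering, the positions of the neighbours of $v$ form a uniformly random $d$-element subset of $\{1,\ldots,n\}$. By Hoeffding's Inequality, a given pair $(v,j)$ fails with probability at most $2e^{-2d/t^6}\leq2n^{-4}$. There are $n^2$ pairs, and $2n^{-2}<1$.
\qed
\end{pf}

Fix such an ordering and let
$$h:=\left\lceil\frac{n}{t^2}\right\rceil,\qquad U:=S_h,\qquad V_0:=V\setminus U=\{v_1,\ldots,v_{n-h}\}.$$
For every $v\in V$ we have $|d_U(v)-d/t^2|\leq1+d/t^3\leq2d/t^3$, and therefore
\begin{equation}\label{Degrees}
\frac{d}{2t^2}\leq d_U(v)\leq\frac{2d}{t^2},\qquad d_{V_0}(v)\geq\frac d2.
\end{equation}

\subsection{Prescribing Weighted Degrees in $V_0$}

For $v_iv_j\in E$ put
$$\omega_0(v_iv_j):=\begin{cases}K&\text{if }i+j>n-h,\\0&\text{otherwise.}\end{cases}$$
In particular, every edge with an end in $U$ has weight $K$. For $v_i\in V_0$, the edges of weight $K$ at $v_i$ are exactly those leading to $S_{h+i}$. By Observation~\ref{Ordering} and~\eqref{Parameters},
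\begin{equation}\label{Initial}
\left|\sigma_{\omega_0}(v_i)-\frac Kk(h+i)\right|\leq\frac{Kd}{t^3}\leq\frac{2n}{t^3}.
\end{equation}
We define the \emph{target} of $v_i\in V_0$ as
\begin{equation}\label{Target}
\tau_i:=\left\lfloor\frac Kk(h+i)+\frac{13n}{t^3}\right\rfloor\leq Kd+\frac{13n}{t^3}.
\end{equation}
The numbers under the floor sign form an arithmetic progression with difference $K/k\geq(t+1)/t$. A half-open interval of length $L=(t+1)q$ contains at most $tq$ of them. Thus the targets are pairwise distinct, and every block contains at most $tq=L-q$ targets.

By~\eqref{Initial}, and since $n/t^3\geq1$, the integer $r_i:=\tau_i-\sigma_{\omega_0}(v_i)$ lies between $10n/t^3$ and $15n/t^3$. Hence, by~\eqref{Degrees},
\begin{equation}\label{Share}
\frac{5k}{t}\leq\frac{r_i}{d_U(v_i)}\leq\frac{30k}{t}.
\end{equation}
For each $v_i\in V_0$ we distribute $r_i$ as evenly as possible over the edges from $v_i$ to $U$, adding $\lfloor r_i/d_U(v_i)\rfloor$ or $\lceil r_i/d_U(v_i)\rceil$ to the weight of each. These edges have only one end in $V_0$, so the resulting integer weighting $\omega_1$ satisfies
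$$\sigma_{\omega_1}(v_i)=\tau_i\qquad\text{for every }v_i\in V_0.$$

\subsection{Greedy Choice of Weighted Degrees in $U$}

\begin{observation}\label{Greedy}
There is an integer weighting $\omega_2$, differing from $\omega_1$ only on the edges between $V_0$ and $U$, and by at most $L-1$ on each of them, such that:
\begin{itemize}
\item[$(1^\circ)$] the vertices of $V_0$ have pairwise distinct weighted degrees, and that of $v_i$ lies in the same block as $\tau_i$;
\item[$(2^\circ)$] the vertices of $U$ have pairwise distinct weighted degrees.
\end{itemize}
\end{observation}

\begin{pf}
We start from $\omega_1$, which satisfies $(1^\circ)$, and process each $u\in U$ once, in any order, maintaining $(1^\circ)$. While processing $u$, to \emph{move} a neighbour $v\in V_0$ of $u$ to an integer $a$ means to change the weight of $uv$ so that the weighted degree of $v$ becomes $a$. This changes the weighted degrees of $u$ and $v$ by the same amount and affects no other vertex.

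Consider a block containing the weighted degrees of exactly $p\geq1$ vertices of $N(u)\cap V_0$. Let $a_1<a_2<\cdots$ be those elements of the block which are not weighted degrees of vertices of $V_0\setminus N(u)$. By $(1^\circ)$, at most $L-q$ vertices of $V_0$ have weighted degrees in the block, so this list has at least $p+q$ terms. As a preparation, in every such block move the $p$ neighbours to $a_1,\ldots,a_p$, one to each. After this $(1^\circ)$ holds.

Now go through these blocks in turn. In each, move the neighbour at $a_p$ successively to $a_{p+1},\ldots,a_{p+q}$, then the neighbour at $a_{p-1}$ successively to $a_p,\ldots,a_{p+q-1}$, and so on, until each of the $p$ neighbours has made $q$ moves. Every move preserves $(1^\circ)$ and strictly increases the weighted degree of $u$. Counting the value right after the preparation, and using~\eqref{Degrees}, this weighted degree runs through
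$$q\,d_{V_0}(u)+1\geq\frac{2k}{t^2}\cdot\frac d2+1=\frac{n}{t^2}+1>|U|$$
different values. We stop at one which is not the current weighted degree of any other vertex of $U$.

The weighted degree of $u$ never changes afterwards, so $(2^\circ)$ holds at the end. An edge $uv$ with $u\in U$ and $v\in V_0$ is altered only while $u$ is processed. Its net change equals the change in the weighted degree of $v$ during that step, which by $(1^\circ)$ is at most $L-1$ in absolute value.
\qed
\end{pf}

It remains to compare $U$ with $V_0$ and to bound the weights. For an edge $uv_i$ with $u\in U$ and $v_i\in V_0$, the number $\omega_2(uv_i)-K$ differs from $r_i/d_U(v_i)$ by at most $1+(L-1)\leq4k/t$. By~\eqref{Share},
\begin{equation}\label{Cross}
K+\frac kt\leq\omega_2(uv_i)\leq K+\frac{34k}{t}.
\end{equation}
The edges inside $U$ still have weight $K$. So for all $u\in U$ and $v_i\in V_0$, by~\eqref{Cross}, \eqref{Degrees}, the assumption $t\geq6$, \eqref{Target}, \eqref{Parameters} and $(1^\circ)$,
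$$\sigma_{\omega_2}(u)\geq Kd+\frac d2\cdot\frac kt=Kd+\frac{n}{2t}>Kd+\frac{14n}{t^3}\geq\tau_i+L>\sigma_{\omega_2}(v_i).$$
Together with Observation~\ref{Greedy}, this shows that $\omega_2$ gives all vertices of $G$ distinct weighted degrees. As $G$ is regular, so does $\omega_2+1$. Every value of $\omega_2$ is $0$, or $K$, or an integer as in~\eqref{Cross}. Since $k/t\geq2$, we conclude that
$$s(G)\leq K+\frac{34k}{t}+1\leq k+\frac{35k}{t}+2\leq\frac nd\left(1+\frac{36}{t}\right).$$
\qed

\section{Concluding Remarks}

The best choice of the parameter in Theorem~\ref{Explicit} is
$$t=\left\lfloor\min\left\{\left(\frac{d}{2\ln n}\right)^{1/6},\left(\frac nd\right)^{1/2}\right\}\right\rfloor,$$
provided that this is at least $6$. Combined with the counting bound, it gives the asymptotic value of $s(G)$ in a somewhat wider range than the interval $[\ln^{1+\varepsilon}n,n/\ln^\varepsilon n]$ of~\cite{Prz}.

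\begin{corollary}
For $d$-regular graphs $G$ of order $n$ with $d/\ln n\to\infty$ and $d/n\to0$,
$$s(G)=(1+o(1))\frac nd.$$
\end{corollary}

The same choice supplies explicit exponents for the polynomial error term mentioned without proof at the end of~\cite{Prz}.

\begin{corollary}
Let $0<\alpha\leq\beta<1$ and $0<\gamma<\min\{\frac\alpha6,\frac{1-\beta}{2}\}$. Every $d$-regular graph $G$ of sufficiently large order $n$ with $n^\alpha\leq d\leq n^\beta$ satisfies
$$s(G)\leq\frac nd\left(1+\frac{1}{n^\gamma}\right).$$
\end{corollary}

Both corollaries also follow from the sharper bounds of~\cite{PWShort} and~\cite{Deng}, which we do not recover. The contribution of this note is the simpler argument.

\begin{thebibliography}{99}

\bibitem{Chartrand}
G. Chartrand, M.S. Jacobson, J. Lehel, O.R. Oellermann, S. Ruiz, F. Saba, \emph{Irregular networks}, Congr. Numer. 64 (1988) 197--210.

\bibitem{Lazebnik}
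B. Cuckler, F. Lazebnik, \emph{Irregularity strength of dense graphs}, J. Graph Theory 58(4) (2008) 299--313.

\bibitem{Deng}
K. Deng, \emph{A proof of the Faudree--Lehel conjecture}, arXiv:2612.38543, 2026.

\bibitem{Faudree}
R.J. Faudree, J. Lehel, \emph{Bound on the irregularity strength of regular graphs}, in: Combinatorics (Eger, 1987), Colloq. Math. Soc. J\'anos Bolyai 52, North-Holland, Amsterdam, 247--256.

\bibitem{Frieze}
A. Frieze, R.J. Gould, M. Karo\'nski, F. Pfender, \emph{On graph irregularity strength}, J. Graph Theory 41(2) (2002) 120--137.

\bibitem{Hoeffding}
W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963) 13--30.

\bibitem{KKP}
M. Kalkowski, M. Karo\'nski, F. Pfender, \emph{A new upper bound for the irregularity strength of graphs}, SIAM J. Discrete Math. 25 (2011) 1319--1321.

\bibitem{PrzLinear}
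J. Przyby{\l}o, \emph{Irregularity strength of regular graphs}, Electron. J. Combin. 15(1) (2008) \#R82.

\bibitem{Prz}
J. Przyby{\l}o, \emph{Asymptotic confirmation of the Faudree--Lehel Conjecture on irregularity strength for all but extreme degrees}, arXiv:1912.07858, 2019.

\bibitem{PWGeneral}
J. Przyby{\l}o, F. Wei, \emph{On the asymptotic confirmation of the Faudree--Lehel Conjecture for general graphs}, Combinatorica 43 (2023) 791--826.

\bibitem{PWShort}
J. Przyby{\l}o, F. Wei, \emph{Short proof of the asymptotic confirmation of the Faudree--Lehel Conjecture}, Electron. J. Combin. 30(4) (2023) \#P4.27.

\end{thebibliography}
\end{document}
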